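\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\calD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{{\restriction}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Part}{\mathrm{Part}}

\newtheorem{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{TAdef}{TA}

\title[Open colorings and the Calkin algebra]{A short proof that the Open
Coloring Axiom makes every automorphism of the Calkin algebra inner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L40, 46L05, 03E75, 03E65}

\begin{document}

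\begin{abstract}
We give a short proof of Farah's theorem that, under Todorcevic's Open
Coloring Axiom, the Calkin algebra has no outer automorphisms. The unitaries
that implement an automorphism on block-diagonal algebras are obtained from an
absorption theorem of Voiculescu type. Ulam stability, stabilizers and
measurable liftings are not needed.
\end{abstract}

\maketitle

Throughout, $H$ is a separable infinite-dimensional complex Hilbert space, and
$\pi$ is the quotient map from $\cB(H)$ onto the Calkin algebra
$\cC(H)=\cB(H)/\cK(H)$. Brown, Douglas and Fillmore (\cite{BDF}) raised the
question whether $\cC(H)$ has an outer automorphism. Phillips and Weaver
(\cite{PW}) showed that it does if the Continuum Hypothesis holds, and Farah
(\cite{Fa:All}) showed that the opposite answer is also consistent. We give a
new proof of his theorem.

\begin{thrm}[Farah]\label{T.main}
Assume Todorcevic's Axiom, TA. Then every automorphism of $\cC(H)$ is inner.
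\end{thrm}

The axiom, often called OCA or $\mathrm{OCA_T}$, is recalled in \S\ref{S.TA}.
It is consistent relative to ZFC (\cite{To}, \cite{Ve:App}). Apart from
textbook analysis, the only result that we use without proof is Todorcevic's
theorem that TA implies $\mathfrak b>\aleph_1$ (Theorem~\ref{T.b}), which the
earlier proofs use as well.

Theorem~\ref{T.main} is the noncommutative counterpart of the rigidity
theorems for $\mathcal P(\bbN)/\mathrm{Fin}$ due to Shelah (\cite{Sh}),
Shelah--Stepr\=ans (\cite{ShSt}), Veli\v ckovi\'c (\cite{Ve:OCA}) and
De~Bondt--Farah--Vignati (\cite{DFV}); see \cite{FGVV} for a survey. Its
original proof was streamlined in \cite[Chapter~17]{Fa:Book} and adapted to
endomorphisms by Vaccaro (\cite{Va:End}).\footnote{Our comparisons are with the
first edition of \cite{Fa:Book}. We have not seen the second edition.} These
proofs first treat each block-diagonal subalgebra, and then glue the resulting
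unitaries. Most of the work goes into the first part. There, TA and a
uniformization theorem give countably many measurable functions that cover an
approximate lifting. These are reduced to one function, which is made exact,
then continuous, and then, by means of stabilizers, of product form. Ulam
stability of approximate $*$-homomorphisms between finite-dimensional
C*-algebras turns it into a $*$-homomorphism, which is finally shown to be
spatial.

We keep the division into two parts, and our gluing argument is a condensed
version of Farah's. What is new is the first part, in which the whole sequence
of improvements just described is omitted. No lifting is ever made measurable
or multiplicative.

\subsection{Terminology and notation}
Fix an orthonormal basis $(e_i)_{i\in\bbN}$ of $H$, and let $e_{ij}$ be the
matrix unit sending $e_j$ to $e_i$. A \emph{partition} is a sequence $E=(E_n)$
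of consecutive nonempty finite intervals with union $\bbN$. The partition
$E^{\even}$ has blocks $E_0\cup E_1,\ E_2\cup E_3,\dots$, and $E^{\odd}$ has
blocks $E_0,\ E_1\cup E_2,\dots$. When $E$ is understood, $P_n$ is the
projection onto the span of $\{e_i\mid i\in E_n\}$.

The \emph{block-diagonal algebra} $\calD[E]$ consists of the operators that
commute with every $P_n$. Its commutant consists of the bounded sums
$\sum_n\lambda_nP_n$, and is therefore contained in $\calD[E]$. The unitary
group $\cU[E]$ of $\calD[E]$ spans $\calD[E]$. In the strong operator topology
it is a product of finite-dimensional unitary groups, hence compact and
metrizable. We write $\mu$ for its Haar probability measure and $\mu^*$ for the
associated outer measure.

An automorphism $\Phi$ of $\cC(H)$ is \emph{inner on} $\calD[E]$ if some
unitary $u\in\cC(H)$ satisfies $\Phi(\pi(a))=u\pi(a)u^*$ for all
$a\in\calD[E]$. A \emph{lifting} of a map $\rho\colon\cB(H)\to\cC(H)$ on a set
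$S\subseteq\cB(H)$ is an arbitrary function $\Theta\colon S\to\cB(H)$ with
$\pi\circ\Theta=\rho\rs S$. For $f,g\in\bbN^\bbN$ we write $f\leq^*g$ if
$f(n)\leq g(n)$ for all but finitely many $n$. Every countable subset of
$\bbN^\bbN$ has a $\leq^*$-upper bound.

\subsubsection*{An outline of the proof of Theorem~\ref{T.main}}
By \S\ref{S.glue}, it is enough to show that an automorphism $\Phi$ is inner on
each $\calD[E]$. The main step (Theorem~\ref{T.absorb}) says that for every
embedding $\rho\colon\cB(H)\to\cC(H)$ there is an isometry $z$ such that
\[
\rho(a)\pi(z)=\pi(za)\qquad\text{for all }a\in\calD[E].
\]
By lifting matrix units one obtains isometries $z_f$, for $f\in\bbN^\bbN$, such
that any single $a$ satisfies this equation once $f$ grows fast enough. We need
one $f$ that serves for all $a$. In \S\ref{S.cont} we use TA to cover $\cU[E]$
by countably many sets on which a lifting of $\rho$ is continuous up to $\e$.
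An outer measure argument then gives an $f$ that serves for almost all
$a\in\cU[E]$. This suffices, because the solutions of the equation are closed
under multiplication.

The map $\Phi\circ\pi$ kills the matrix units, so the theorem does not apply to
it. In \S\ref{S.local} we apply it instead to the embedding
$a\mapsto\Phi^{-1}(\pi(a\otimes1))$, and a short computation produces the
unitary that implements $\Phi$ on $\calD[E]$.

\section{Tools}

\subsection{Todorcevic's axiom}\label{S.TA}
Let $[X]^2$ be the set of two-element subsets of a space $X$. A
\emph{coloring} is a decomposition $[X]^2=K_0\sqcup K_1$. It is \emph{open} if
$\{(x,y)\mid\{x,y\}\in K_0\}$ is open in $X^2$. A set $Y\subseteq X$ is
\emph{$K_i$-homogeneous} if $[Y]^2\subseteq K_i$.

\begin{TAdef}
If an open coloring of a separable metrizable space $X$ has no uncountable
$K_0$-homogeneous set, then $X$ is a union of countably many $K_1$-homogeneous
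sets.
\end{TAdef}

\begin{thm}[{\cite[Theorems 3.4 and 8.5]{To}}]\label{T.b}
TA implies that every subset of $\bbN^\bbN$ of cardinality $\aleph_1$ has a
$\leq^*$-upper bound.\qed
\end{thm}

\subsection{Block-diagonal algebras}
The next two lemmas are known, and we include their short proofs. The first is
a case of \cite[Lemma~1.2]{Fa:All} and goes back to Elliott (\cite{El}). The
second is an easy case of the Johnson--Parrott theorem (\cite{JP}).

\begin{lemma}\label{L.span}
For every $a\in\cB(H)$ there is a partition $E$ such that
$a\in\calD[E^{\even}]+\calD[E^{\odd}]+\cK(H)$.
\end{lemma}

\begin{proof}
Let $E_0=\{0\}$. Given $E_0,\dots,E_n$, choose $E_{n+1}$ so long that
$R_n=1-\sum_{l\leq n+1}P_l$ satisfies $\|R_naP_n\|+\|P_naR_n\|\leq2^{-n}$. Then
$b=a-\sum_n(R_naP_n+P_naR_n)$ is a compact perturbation of $a$, and
$P_mbP_n=0$ if $|m-n|\geq2$. The operator
$b_0=\sum_n(P_{2n}+P_{2n+1})b(P_{2n}+P_{2n+1})$ is in $\calD[E^{\even}]$, and
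$b-b_0$ is in $\calD[E^{\odd}]$.
\end{proof}

\begin{lemma}\label{L.JP}
Let $\sigma\colon\calD[E]\to\cB(H)$ be a unital $*$-homomorphism that is
strongly continuous on $\cU[E]$. If $b\in\cB(H)$ commutes with
$\sigma(\calD[E])$ modulo the compact operators, then
\[
b'=\int_{\cU[E]}\sigma(a)b\sigma(a)^*\,d\mu(a)
\]
commutes with $\sigma(\calD[E])$, and $b-b'$ is compact.
\end{lemma}

\begin{proof}
The integral is taken pointwise on $H$. The first assertion follows from the
invariance of $\mu$. If $(\xi_j)$ is a weakly null sequence, then
\[
\|(b-b')\xi_j\|\leq\int\|(b-\sigma(a)b\sigma(a)^*)\xi_j\|\,d\mu(a),
\]
and the right-hand side tends to $0$ by dominated convergence.
\end{proof}

\section{Gluing coherent unitaries}\label{S.glue}

The following is essentially \cite[Theorem~3.2]{Fa:All}. The reduction to
diagonal unitaries and the coloring are taken from there. We shorten the
remainder by using Baire category.

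\begin{thm}\label{T.glue}
Assume TA. If an automorphism $\Phi$ of $\cC(H)$ is inner on $\calD[E]$ for
every partition $E$, then $\Phi$ is inner.
\end{thm}

Identifying a partition with the sequence of lengths of its blocks makes the
set of all partitions into the Polish space
$\Part=(\bbN\setminus\{0\})^\bbN$. For $E\in\Part$ let
$[E]=\bigcup_nE_n\times E_n$. Note that $[E]\setminus[m,\infty)^2$ is finite
for every $m$.

\begin{lemma}\label{L.Baire}
If $Z\subseteq\bbN^2$ and $Z\cap[E]$ is finite for a nonmeager set of
$E\in\Part$, then $Z\cap[m,\infty)^2=\emptyset$ for some $m$.
\end{lemma}

\begin{proof}
Otherwise, for each $m$ the set of $E$ such that $[E]$ meets
$Z\cap[m,\infty)^2$ is dense and open. For $E$ in the intersection of these
sets, $Z\cap[E]$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.glue}]
Let $\bbT$ be the unit circle. For $\alpha\in\bbT^\bbN$ let $u_\alpha$ be the
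diagonal unitary with entries $\alpha(i)$, and let
$\partial\alpha(i,j)=\alpha(i)\overline{\alpha(j)}$. Thus
$u_\alpha e_{ij}u_\alpha^*=\partial\alpha(i,j)e_{ij}$.

After composing $\Phi$ with an inner automorphism, we may assume that it fixes
$\pi(a)$ for every diagonal $a$. A unitary that implements $\Phi$ on $\calD[E]$
then commutes with all such $\pi(a)$. By Lemma~\ref{L.JP}, applied to the
partition into singletons, it is the image of a diagonal operator, and the
moduli of the entries of this operator tend to $1$. We can therefore fix
$\alpha_E\in\bbT^\bbN$ such that $\pi(u_{\alpha_E})$ implements $\Phi$ on
$\calD[E]$. Write $c_E=\partial\alpha_E$. For all $E$, $F$ and $\e>0$,
\begin{equation}\label{E.coh}
|c_E-c_F|\leq\e\text{ at all but finitely many points of }[E]\cap[F].
\end{equation}
Indeed, otherwise there are infinitely many exceptional points $(i_k,j_k)$
coming from distinct blocks of $E$. Then $\sum_ke_{i_kj_k}$ belongs to
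$\calD[E]\cap\calD[F]$, and its conjugates by $u_{\alpha_E}$ and by
$u_{\alpha_F}$ have a noncompact difference.

\begin{claim}\label{C.glue}
For every $\e>0$ there is $\alpha\in\bbT^\bbN$ such that, for every
$F\in\Part$, we have $|c_F-\partial\alpha|\leq2\e$ at all but finitely many
points of $[F]$.
\end{claim}

\begin{proof}
Put $\{E,E'\}$ in $K_0$ if $|c_E-c_{E'}|>\e$ at some point of $[E]\cap[E']$.
This coloring is open when $E$ is identified with
$(E,\alpha_E)\in\Part\times\bbT^\bbN$.

We check that no $Y\subseteq\Part$ of cardinality $\aleph_1$ is
$K_0$-homogeneous. For $E\in Y$ and $i\in E_n$ let $f_E(i)=\max E_n$. By
Theorem~\ref{T.b} there is $f$ with $f_E\leq^*f$ for all $E\in Y$. Choose a
partition $F$ such that $f(i)\leq\max F_{n+1}$ whenever $i\in F_n$. For
$E\in Y$, all but finitely many blocks of $E$ are then contained in a block of
$F^{\even}$ or of $F^{\odd}$. Let $c$ be equal to $c_{F^{\even}}$ on
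$[F^{\even}]$ and to $c_{F^{\odd}}$ elsewhere. By \eqref{E.coh}, for each
$E\in Y$ there is a finite $T\subseteq\bbN^2$ such that $|c_E-c|\leq\e/2$ on
$[E]\setminus T$. Uncountably many $E$ share the same $T$. Two of these, $E$
and $E'$, satisfy $|c_E-c_{E'}|\leq\e$ on $T$, and so $\{E,E'\}\in K_1$.

By TA, some $K_1$-homogeneous set $W$ is nonmeager in the original topology of
$\Part$. Since $W$ is dense in a basic open set, there is $m$ such that for
every $k$ some $E(k)\in W$ has $[m,m+k]$ as a block. Let $\alpha$ be the limit
of a subsequence of $(\alpha_{E(k)})_k$. Each point of $[m,\infty)^2$ lies in
$[E(k)]$ for all large $k$, so homogeneity gives
\[
|c_E-\partial\alpha|\leq\e\quad\text{on }[E]\cap[m,\infty)^2,
\text{ for all }E\in W.
\]
Now let $F$ be any partition, and let $Z$ be the set of points of $[F]$ at
which $|c_F-\partial\alpha|>2\e$. By the last display and \eqref{E.coh},
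$Z\cap[E]$ is finite for all $E\in W$. Since $Z\subseteq[F]$,
Lemma~\ref{L.Baire} implies that $Z$ is finite.
\end{proof}

Let $\alpha_k$ be given by the claim with $2\e=2^{-k}$. The set on which
$|\partial\alpha_k-\partial\alpha_{k+1}|>2^{-k+1}$ has finite intersection with
every $[F]$, so by Lemma~\ref{L.Baire} it misses some $[m_k,\infty)^2$.
Multiplying $\alpha_1,\alpha_2,\dots$ in turn by scalars, we arrange that
$\alpha_{k+1}(m_k)=\alpha_k(m_k)$. Then
$|\alpha_k(i)-\alpha_{k+1}(i)|\leq2^{-k+1}$ for $i\geq m_k$, and therefore
$\pi(u_{\alpha_k})$ converges in norm to a unitary $u$.

Fix $F$ and $k$. Multiply $\alpha_F$ by a scalar on each block $F_n$, so that
the resulting sequence $\beta$ agrees with $\alpha_k$ at $\min F_n$. Then
$\pi(u_\beta)$ still implements $\Phi$ on $\calD[F]$. For $i\in F_n$ we have
$|\beta(i)-\alpha_k(i)|=|(c_F-\partial\alpha_k)(i,\min F_n)|$, and hence
$\|\pi(u_\beta)-\pi(u_{\alpha_k})\|\leq2^{-k}$. Letting $k\to\infty$, we see
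that $u$ implements $\Phi$ on $\calD[F]$. As $F$ was arbitrary,
Lemma~\ref{L.span} completes the proof.
\end{proof}

\section{Liftings and $\e$-continuity}\label{S.cont}

In this section and the next we fix a partition $E$ and write $G=\cU[E]$. A
function $\Theta\colon G\to\cB(H)$ is \emph{$\e$-continuous on} $A\subseteq G$
if
\[
\limsup_m\|(\Theta(a_m)-\Theta(a))\xi\|\leq\e
\]
for every unit vector $\xi$ and every sequence $(a_m)$ in $A$ that converges to
some $a\in A$. Neither $\Theta$ nor $A$ is required to be measurable.

\begin{prop}\label{P.cont}
Assume TA. Let $\rho\colon\cB(H)\to\cC(H)$ be a $*$-homomorphism and let
$\e>0$. Then there are a lifting $\Theta$ of $\rho$ on $G$ and sets $A_k$, for
$k\in\bbN$, such that $G=\bigcup_kA_k$ and $\Theta$ is $\e$-continuous on each
$A_k$.
\end{prop}

The idea of comparing elements placed along different branches of a tree comes
from \cite{Ve:OCA} and \cite[Lemma~7.2]{Fa:All}. We use an infinitely branching
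tree in order to have Lemma~\ref{L.linked} available.

For distinct $x,y\in\bbN^\bbN$ let $\Delta(x,y)=\min\{n\mid x(n)\neq y(n)\}$.
Let $X=\bbN^\bbN\times G$. With $\e$ fixed, say that points $(x,a)$ and $(y,b)$
of $X$ are \emph{linked} if $x\neq y$ and $\|(a-b)P_n\|<\e$ for all
$n<\Delta(x,y)$. This is a symmetric relation, and it is open in $X^2$.

\begin{lemma}\label{L.linked}
If no two points of $Y\subseteq X$ are linked, then $\{x\rs n\mid(x,a)\in Y\}$
is finite for every $n$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. If it holds for $n$ and fails for $n+1$, then $Y$ has
infinitely many points whose first coordinates agree below $n$ and are pairwise
distinct at $n$. By compactness, two of them, $(x,a)$ and $(y,b)$, satisfy
$\|(a-b)P_l\|<\e$ for all $l<n$. These two are linked.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.cont}]
It suffices to obtain $8\e$-continuity. Fix a lifting $\Psi$ of $\rho$ on
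$\cB(H)$ such that $\|\Psi(a)\|\leq\|a\|$ for all $a$. Choose partial
isometries $v_s$, for all $n$ and all $s\in\bbN^{n+1}$, that have pairwise
orthogonal ranges and satisfy $v_s^*v_s=P_n$. For $x\in\bbN^\bbN$ the operator
$v_x=\sum_nv_{x\rs(n+1)}$ is an isometry. Put $\{(x,a),(y,b)\}$ in $K_0$ if
\begin{enumerate}
\item[(K1)] $(x,a)$ and $(y,b)$ are linked, and
\item[(K2)] some unit vector $\xi$ satisfies
\[
\|(\Psi(v_xa)-\Psi(v_yb))\xi\|>\|(\Psi(v_x)-\Psi(v_y))\xi\|+4\e.
\]
\end{enumerate}
Identify $(x,a)$ with $(x,a,\Psi(v_x),\Psi(v_xa))$, where the last two
coordinates range over the unit ball of $\cB(H)$ with the strong operator
topology. This gives a separable metrizable topology on $X$ in which the
coloring is open.

\begin{claim}
There is no uncountable $K_0$-homogeneous set.
\end{claim}

\begin{proof}
Let $Y\subseteq X$ be an uncountable set of pairwise linked points. Let $S$ be
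the set of nonempty finite initial segments of their first coordinates. For
$s\in S$ choose $(x_s,a_s)\in Y$ such that $x_s$ extends $s$, and consider the
contraction
\[
c=\sum_{s\in S}v_sa_sv_s^*.
\]
If $(y,b)\in Y$ and $s=y\rs(n+1)$, then either $(x_s,a_s)=(y,b)$, or these two
points are linked and $n<\Delta(x_s,y)$. In both cases $\|(a_s-b)P_n\|<\e$.
Since $cv_y=v_y\sum_na_{y\rs(n+1)}P_n$, we get $\|v_yb-cv_y\|\leq\e$.

Thus $\Psi(v_yb)-\Psi(c)\Psi(v_y)$ has essential norm at most $\e$, and so it
is at distance less than $2\e$ from a member of a fixed countable dense subset
of $\cK(H)$. The same member is used for two distinct points $(x,a)$ and
$(y,b)$ of $Y$. For these points
\[
\bigl\|\Psi(v_xa)-\Psi(v_yb)-\Psi(c)(\Psi(v_x)-\Psi(v_y))\bigr\|<4\e.
\]
Since $\|\Psi(c)\|\leq1$, condition (K2) fails.
\end{proof}

By TA, $X=\bigcup_kX_k$ where each $X_k$ is $K_1$-homogeneous. Fix a countable
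base for the strong operator topology on the unit ball. For $k\in\bbN$ and a
basic open set $O$ let
\[
X_{k,O}=\{(y,b)\in X_k\mid\Psi(v_y)\in O\},
\]
and let $Y_{k,O}$ be the set of points of $X_{k,O}$ that are linked to no point
of $X_{k,O}$. Enumerate the sets $Y_{k,O}$ as $Y_r$, for $r\in\bbN$. By
Lemma~\ref{L.linked} the set $\{y(r)\mid(y,b)\in Y_r\}$ is finite. Choose
$x(r)$ outside it. The resulting $x\in\bbN^\bbN$ is not the first coordinate of
any point of any $Y_{k,O}$. Let
\[
\Theta(a)=\Psi(v_x)^*\Psi(v_xa)\qquad\text{and}\qquad
A_k=\{a\in G\mid(x,a)\in X_k\}.
\]
Then $\Theta$ is a lifting of $\rho$ on $G$, and the sets $A_k$ cover $G$.

Suppose that $a_m\to a$ in $A_k$, that $\xi$ is a unit vector, and that
$\delta>0$. Take a basic neighborhood $O$ of $\Psi(v_x)$ such that
$\|(d-\Psi(v_x))\xi\|<\delta$ for all $d\in O$. By the choice of $x$, the point
$(x,a)$ is linked to some $(y,b)\in X_{k,O}$. For all large $m$ the point
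$(x,a_m)$ is linked to $(y,b)$ as well. Since $X_k$ is $K_1$-homogeneous, (K2)
fails for both pairs. Hence $\Psi(v_xa)\xi$ and $\Psi(v_xa_m)\xi$ are both
within $4\e+\delta$ of $\Psi(v_yb)\xi$, and
$\|(\Theta(a_m)-\Theta(a))\xi\|\leq8\e+2\delta$. As $\delta$ was arbitrary,
$\Theta$ is $8\e$-continuous on $A_k$.
\end{proof}

\section{An absorption theorem}\label{S.absorb}

\begin{thm}\label{T.absorb}
Assume TA. For every injective $*$-homomorphism $\rho\colon\cB(H)\to\cC(H)$
there is an isometry $z\in\cB(H)$ such that $\rho(a)\pi(z)=\pi(za)$ for all
$a\in\calD[E]$.
\end{thm}

The statement, and the assembly of $z$ from finite-rank pieces, are modeled on
the block-diagonal case of Voiculescu's theorem (\cite{Vo}, \cite{Ar}). Vaccaro
(\cite{Va:Voi}) extended Voiculescu's theorem to algebras of density character
less than $\mathfrak p$. The algebra $\calD[E]$ has density character
$2^{\aleph_0}$, and we rely instead on the compactness of $G$. Neither of the
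next two lemmas uses TA.

\begin{lemma}\label{L.units}
Let $\rho$ be as in Theorem~\ref{T.absorb}. There are partial isometries
$z_{n,j}$, for $n,j\in\bbN$, with pairwise orthogonal ranges and with
$z_{n,j}^*z_{n,j}=P_n$, such that
\[
\lim_{j\to\infty}\|bz_{n,j}-z_{n,j}a\|=0
\]
whenever $n\in\bbN$, $a\in\calD[E]$ and $\pi(b)=\rho(a)$.
\end{lemma}

\begin{proof}
The nonzero projection $\rho(e_{00})$ lifts to a projection of infinite rank,
so it equals $\tau\tau^*$ for an isometry $\tau\in\cC(H)$. The elements
$\tau_i=\rho(e_{i0})\tau$ are isometries with pairwise orthogonal ranges.

We lift them, in the standard way, to isometries $t_i\in\cB(H)$ with pairwise
orthogonal ranges. Given $t_l$ for $l<i$, let $p=1-\sum_{l<i}t_lt_l^*$, choose
$y$ with $\pi(y)=\tau_i$, and let $py=t|py|$ be the polar decomposition. Then
$\pi(t)=\tau_i$, so $\ker t$ is finite-dimensional. The projection $p-tt^*$ has
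infinite rank, because its image dominates $\tau_{i+1}\tau_{i+1}^*$. We obtain
$t_i$ by modifying $t$ so that it maps $\ker t$ isometrically into the range of
$p-tt^*$.

Let $z_{n,j}e_i=t_ie_j$ for $i\in E_n$, and let $z_{n,j}e_i=0$ for
$i\notin E_n$. The vector $(bz_{n,j}-z_{n,j}a)e_i$ is zero for $i\notin E_n$.
For $i\in E_n$ it is equal to
\[
\Bigl(bt_i-\sum_{l\in E_n}a_{li}t_l\Bigr)e_j,
\qquad\text{where }a_{li}=\langle ae_i,e_l\rangle.
\]
The operator in parentheses is compact, since
$\rho(a)\tau_i=\rho(ae_{i0})\tau=\sum_{l\in E_n}a_{li}\tau_l$. Hence each of
these finitely many vectors tends to $0$ as $j\to\infty$.
\end{proof}

The proof of the second lemma is the classical argument for the measurability
of analytic sets (cf.\ \cite[\S30]{Ke}).

\begin{lemma}\label{L.measure}
Let $A\subseteq G$ be any set, let $g_a\in\bbN^\bbN$ be given for each
$a\in A$, and let $\delta>0$. Then there is $h\in\bbN^\bbN$ such that the
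closures of the sets
\[
B_m=\{a\in A\mid g_a(n)\leq h(n)\text{ for all }n<m\}
\]
satisfy $\mu^*\bigl(A\setminus\bigcap_m\overline{B_m}\bigr)\leq\delta$.
\end{lemma}

\begin{proof}
Recall that $\mu^*(\bigcup_jC_j)=\sup_j\mu^*(C_j)$ for every increasing
sequence of sets $C_j$, measurable or not. Since $B_0=A$, we can therefore
choose $h(0),h(1),\dots$ in turn so that $\mu^*(B_m)>\mu^*(A)-\delta$ for all
$m$. As $\overline{B_m}$ is measurable,
\[
\mu^*(A\setminus\overline{B_m})=\mu^*(A)-\mu^*(A\cap\overline{B_m})<\delta.
\]
The sets $A\setminus\overline{B_m}$ increase with $m$, so their union has outer
measure at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.absorb}]
For $f\in\bbN^\bbN$ let $z_f=\sum_nz_{n,f(n)}$, with $z_{n,j}$ as in
Lemma~\ref{L.units}. This is an isometry.

Fix $\e>0$, and take $\Theta$ and $(A_k)$ from Proposition~\ref{P.cont}. For
$a\in G$ use Lemma~\ref{L.units} to choose $g_a\in\bbN^\bbN$ such that
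\[
\|\Theta(a)z_{n,j}-z_{n,j}a\|\leq2^{-n-1}\e\qquad\text{whenever }j\geq g_a(n).
\]
Fix also $k\in\bbN$ and $\delta>0$, and apply Lemma~\ref{L.measure} to $A_k$ to
get $h=h_{\e,k,\delta}$ and $(B_m)$. We claim that
\begin{equation}\label{E.abs}
\|\rho(a)\pi(z_f)-\pi(z_fa)\|\leq2\e
\end{equation}
whenever $a\in A_k\cap\bigcap_m\overline{B_m}$ and $h\leq^*f$.

Changing finitely many values of $f$ does not change $\pi(z_f)$, so we may
assume that $h(n)\leq f(n)$ for all $n$. Choose $a_m\in B_m$ with $a_m\to a$.
Let $\xi$ be a unit vector with finitely many nonzero coordinates. For all
large $m$ we have $\xi=\sum_{n<m}P_n\xi$, and hence
\[
\|(\Theta(a_m)z_f-z_fa_m)\xi\|
\leq\sum_{n<m}\|\Theta(a_m)z_{n,f(n)}-z_{n,f(n)}a_m\|\leq\e.
\]
Since $a_m\xi\to a\xi$ and $\Theta$ is $\e$-continuous on $A_k$, it follows
that $\|(\Theta(a)z_f-z_fa)\xi\|\leq2\e$. Such vectors $\xi$ are dense in the
unit sphere, and \eqref{E.abs} follows.

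Now let $\e$ and $\delta$ range over the positive rationals, and let $k$ range
over $\bbN$. Choose a $\leq^*$-upper bound $f$ for the countably many functions
$h_{\e,k,\delta}$, and let $z=z_f$. For each $\e$ and $k$, the set of
$a\in A_k$ that violate \eqref{E.abs} has outer measure at most $\delta$ for
every $\delta$, and so it is null. Therefore
\[
G_0=\{a\in G\mid\rho(a)\pi(z)=\pi(za)\}
\]
is conull. It is also closed under multiplication. For every $a\in G$ the
conull sets $G_0$ and $aG_0^{-1}$ intersect, and so $a\in G_0G_0\subseteq G_0$.
Since $G$ spans $\calD[E]$, the theorem follows.
\end{proof}

\section{Automorphisms are locally inner}\label{S.local}

\begin{prop}\label{P.local}
Assume TA. Every automorphism $\Phi$ of $\cC(H)$ is inner on $\calD[E]$ for
every partition $E$.
\end{prop}

\begin{proof}
Fix a unitary $J\colon H\otimes H\to H$ and let $\sigma(a)=J(a\otimes1)J^*$.
Since $\sigma(a)$ is compact only if $a=0$, the $*$-homomorphism
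$\rho=\Phi^{-1}\circ\pi\circ\sigma$ is injective. Take $z$ from
Theorem~\ref{T.absorb}. Then $w=\Phi(\pi(z))$ is an isometry in $\cC(H)$, and
\begin{equation}\label{E.w}
\pi(\sigma(a))\,w=w\,\Phi(\pi(a))\quad\text{and}\quad
w^*\pi(\sigma(a))=\Phi(\pi(a))\,w^*
\end{equation}
for all $a\in\calD[E]$. Here the second equation is the adjoint of the first,
applied to $a^*$.

By \eqref{E.w}, $ww^*$ commutes with $\pi(\sigma(\calD[E]))$. Lift it to a
positive contraction and apply Lemma~\ref{L.JP}. We obtain a positive
contraction $q$ that commutes with $\sigma(\calD[E])$ and satisfies
$\pi(q)=ww^*$. Thus
\[
q=J\Bigl(\sum_nP_n\otimes q_n\Bigr)J^*
\]
for some positive contractions $q_n\in\cB(H)$. If $M\subseteq\bbN$ is infinite
and $P=\sum_{n\in M}P_n$, then $\pi(\sigma(P)q)=w\Phi(\pi(P))w^*$ is a nonzero
projection, and so $\sup_{n\in M}\|q_n\|=1$. Hence $\|q_n\|\to1$, and there are
unit vectors $\xi_n$ with $\langle q_n\xi_n,\xi_n\rangle\to1$. Define an
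isometry $v\in\cB(H)$ by
\[
v\eta=J\sum_nP_n\eta\otimes\xi_n.
\]
Then $va=\sigma(a)v$ for $a\in\calD[E]$, and
$v^*qv=\sum_n\langle q_n\xi_n,\xi_n\rangle P_n$ is a compact perturbation of
$1$. Therefore $u=w^*\pi(v)$ satisfies $u^*u=1$ and, by \eqref{E.w},
\begin{equation}\label{E.u}
u\,\pi(a)=\Phi(\pi(a))\,u\qquad\text{for all }a\in\calD[E].
\end{equation}

It remains to see that $uu^*=1$. By \eqref{E.u} and its adjoint, $uu^*$
commutes with $\Phi(\pi(\calD[E]))$, so $\Phi^{-1}(1-uu^*)$ commutes with
$\pi(\calD[E])$. By Lemma~\ref{L.JP} it is equal to $\pi(d)$ for some $d$ in
the commutant of $\calD[E]$. Such a $d$ belongs to $\calD[E]$, so \eqref{E.u}
gives $u\pi(d)=(1-uu^*)u=0$. Since $u$ is an isometry, $\pi(d)=0$, and hence
$uu^*=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
By Proposition~\ref{P.local}, every automorphism of $\cC(H)$ satisfies the
hypothesis of Theorem~\ref{T.glue}. It is therefore inner.
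\end{proof}

\section{Concluding remarks}

It may be helpful to say why Ulam stability has disappeared. A lifting of
$\Phi\circ\pi$ of product form gives, on the $n$th block, a single approximate
$*$-homomorphism. Its defect tends to $0$ with $n$, but at a rate unrelated to
the size of the block, so it can be corrected only by a theorem that is uniform
in the dimension. After amplification, each block embeds exactly into
$\cC(H)$. In Lemma~\ref{L.units} the block stays fixed while the error tends to
$0$, and no such uniformity is required.

TA was used only in Theorem~\ref{T.glue} and Proposition~\ref{P.cont}. Some
extra axiom is necessary in the former, because the outer automorphism
constructed from the Continuum Hypothesis in \cite[\S1]{Fa:All} is inner on
every $\calD[E]$.

\end{document}
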